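# Exact critical cooling and heating rates in a lattice nucleation model of glass formation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a lattice model with crystalline and amorphous sites, a first-order melting transition and an activated mobility. In the limit of large nucleation barriers, and in any dimension $d\ge2$, we prove that the ratio $\Lambda$ of the scan rate to the attempt frequency has sharp thresholds: $\Lambda_c$ for glass formation on cooling and $\Lambda_h$ for survival of the glass on heating. In three dimensions $\ln\Lambda_h/\ln\Lambda_c$ lies between $4/7$ and $1$ for every mobility law, and equals $(16/81)^{1/3}$ for the Arrhenius law. The usual steady-state kinetic treatment gives $4^{-2/3}$ in the latter case, and is therefore wrong at leading order. We also obtain the dependence of the heating threshold on the preparation of the glass, and the shortest time in which any temperature program can crystallize the melt.

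Pacs: 64.70.P-, 64.60.Q-, 05.50.+q

---

A melt becomes a glass if it crosses the supercooled region before crystals have time to appear and spread. The glass faces the same competition when it is heated again.

Micoulaut [1] described this competition by a mean-field model with two local states, in which the outcome depends on the ratio of the cooling rate to the nucleation frequency. That model has no spatial structure and no thermodynamic transition. On cooling, it gives a glass only when the amorphous state has the lower energy. Later solvable landscape models contain a melting transition and a minimal cooling speed [2], but no growing nuclei. Lattice models with such nuclei have been studied by simulation and approximate theory [3].

Critical rates are usually computed from the Kolmogorov–Johnson–Mehl–Avrami (KJMA) formula with a steady-state nucleation rate [4]. This is how the large gap between critical heating and cooling rates [5] has been interpreted [5,6]. Transient nucleation has been included in cluster rate equations [7]. In that framework, Shneidman and Uhlmann [8] found that a rate-dependent range of temperatures does not contribute to nucleation. For a microscopic dynamics, rigorous results on nucleation and growth in infinite volume are available at constant temperature and field [9–11].

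Here we treat a microscopic dynamics under a varying temperature, with no closure assumption. We first prove a criterion for the survival of the amorphous state under an arbitrary thermal history, together with a criterion for crystallization. The two match for linear ramps and give the critical rates exactly on the logarithmic scale. The heating threshold obeys a universal bound that the steady-state treatment violates, and it is also a speed limit for all temperature programs. To our knowledge these results are new. The isothermal case is included for comparison only; its form is known from Refs. [9–11].

***Construction of the model.*** Each site of $\mathbb Z^d$, $d\ge 2$, is either crystalline, with energy $E_c$, or amorphous, with energy $E_a>E_c$ and excess entropy $\sigma$. Let $A$ be the set of crystalline sites and $|\partial A|$ the number of bonds joining $A$ to its complement. The free energy in units of $T$ is

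$$H(A)=K|\partial A|-h|A|,\qquad h=\frac{E_a-E_c}{T}-\sigma .\tag{1}$$

We take $K$ independent of $T$, as for an interface of entropic origin [12]. This is an Ising model in the field $h$. For large $K$ it melts discontinuously at $T_m=(E_a-E_c)/\sigma$. We always keep $T\le T_m$, so that $h\ge0$ and the crystal is favoured.

Each site carries a Poisson clock of frequency $\nu(T)$, and each ring carries an independent mark $\omega$, uniform in $[0,1]$. At a ring, a site with $j$ crystalline neighbours becomes crystalline if

$$\omega\le\left[1+e^{K(2d-2j)-h}\right]^{-1},\tag{2}$$

and amorphous otherwise. This rule satisfies detailed balance. We start from $A=\emptyset$. The crystalline fraction $p_c$ is the probability that the origin belongs to $A$.

A crystalline cube of side $r$ has free energy $F(r)=2dKr^{d-1}-hr^d$. The maximum of $F$ is at $\ell_h=2(d-1)K/h$, and the barrier is $\Gamma(h)=2K\ell_h^{d-1}$. Choose a reference field $h_0$, with critical side $\ell$ and barrier $G=2K\ell^{d-1}$, and write

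$$y=h/h_0,\qquad \Gamma(h)=G\,y^{1-d},\qquad \nu=\nu_m e^{-G\,m(y)} .\tag{3}$$

The mobility law $m$ is any fixed continuous function that increases strictly from $m(0)=0$ to infinity. The Arrhenius law $\nu\propto e^{-E_D/T}$ is the case $m(y)=y$, with $\ell^d=(d-1)E_D/(E_a-E_c)$.

All statements refer to the limit

$$K\to\infty,\qquad \ell\to\infty,\qquad \ln\ell=o(K),\qquad |\ln\sigma|=o(G).\tag{4}$$

Thus $K$, $K\ell^{d-2}$ and $\ell^{d-1}\ln\ell$ are all $o(G)$. We say that the sample *stays amorphous* if $\sup_t p_c\to0$, and that it *crystallizes* if $\sup_t p_c\to1$.

***Dynamics of crystal and glass formation.*** In the intrinsic time $u=\int\nu\,dt$, all clocks have rate one. A thermal history is then a measurable function $h(u)\ge0$ on an interval $[0,U]$. The constants in the following statement are positive and independent of $K$ and $\ell$.

**Theorem 1.** *(i) Let $U\le e^{CG}$. Suppose that there is a set of times $\mathcal N$, of measure at most $e^{-\eta G}$, outside which $h\le Ch_0$, and such that*

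$$X=\int_{[0,U]\setminus\mathcal N}(1+U-u)^d\,e^{-\Gamma(h(u))}\,du\le e^{-\eta G}.\tag{5}$$

*Then the sample stays amorphous.*

*(ii) Suppose that $h\ge yh_0$ during an interval of length $e^{\tau G}$, and that afterwards $h\ge y'h_0$ until $U$, for a time at least $e^{\tau'G}$. If $\tau+d\tau'>y^{1-d}$, then $p_c(U)\to1$.*

With $\mathcal N=\emptyset$, $X$ is the KJMA integral up to subexponential factors. The freedom to delete $\mathcal N$ is a rigorous counterpart of the inactive range of Ref. [8]. It changes the leading exponent on heating.

The proof uses the following standard facts.

*Monotonicity* [13]. Drive all processes with the same rings and marks. A *box process* is one in which the sites outside a given box are held amorphous. By (2), $A$ increases with the initial set, with the field at each site, and with the box.

*Finite speed.* The state of a site at a given time depends only on its *backward cone*, obtained by following the site back in time and adding its neighbours at each ring. A chain of $r$ successive rings leaving a given site within a time $v$ has probability at most $(2dv)^r/r!$. Put $b=e^{\delta G}$, with $\delta>0$ fixed, and call a probability *negligible* if it is smaller than every fixed power of $e^{-G}$. Over a time $v\ge b$, the cone stays within distance $20dv$ except with negligible probability.

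*Isoperimetry* [14]. One has $|\partial A|\ge2d|A|^{(d-1)/d}$, hence $H(A)\ge F(|A|^{1/d})$.

*Counting.* A subset of a box $B$ is determined by its boundary bonds. If $|B|\le\ell^{O(1)}$, at most $(2d|B|)^p=e^{o(K)p}$ subsets have perimeter $p$. Those of perimeter $O(\ell^{d-1})$ therefore number $e^{o(G)}$. If $B$ has side $O(\ell)$ and $h=O(h_0)$, then $h|A|=O(G)$, and larger perimeters contribute a geometric tail. Hence, for $E=O(G)$,

$$\sum_{A\subset B:\ H(A)\ge E}e^{-H(A)}\le e^{-E+o(G)} .\tag{6}$$

*Resistances* [15]. At constant field, a box process is the random walk on an electrical network. Configurations $A,A'$ differing at one site are joined by the resistance $e^{H(A)}+e^{H(A')}$.

In the lemmas below, $h/h_0$ stays in a compact subset of $(0,\infty)$ and $\Gamma=\Gamma(h)$.

***Persistence of the amorphous state.*** We first show that subcritical configurations relax quickly. Consider a box with $|B|\le\ell^{O(1)}$, and allow a site-dependent field $0\le g_x\le h$ in (1). Let

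$$\Pi=2d\,\ell_h^{d-1},\qquad W=\{A\subset B:\ |\partial A|\le\Pi\}.$$

The *restricted process* is the box process with the moves leaving $W$ suppressed. Its equilibrium law is $\pi\propto e^{-H}$ on $W$.

**Lemma 1.** *(a) $|W|=e^{o(G)}$ and $\pi(\emptyset)\to1$.*

*(b) Started from $A\in W$, the box process leaves $W$ before time $u$ with probability at most $u\,e^{H(A)-\Gamma+o(G)}$.*

*(c) From any initial state, the restricted process visits $\emptyset$ before time $b$, except with negligible probability. Its law at any time $u\ge b$ differs negligibly from $\pi$.*

*Proof.* For $A\in W$, isoperimetry gives $|A|\le\ell_h^d$ and then $|A|\le\ell_h|\partial A|/2d$. Therefore

$$K|\partial A|/d\le H(A)\le K\Pi=d\,\Gamma .\tag{7}$$

Together with the counting bound, this proves (a).

By reversibility, the restricted process started from $A$ is at $A'$ with probability at most $e^{H(A)-H(A')}$. An exit requires $|\partial A'|>\Pi-2d$, hence $H(A')\ge\Gamma-2K$, and occurs at rate at most $|B|$. Summing over $A'$ gives (b).

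For (c), we erase $A\in W$ along a low path. One of the $d$ axes is parallel to at most $2\ell_h^{d-1}$ boundary bonds. Every slice of $A$ perpendicular to this axis thus has $a\le\ell_h^{d-1}$ sites. Remove the sites in decreasing lexicographic order, with this coordinate first.

On each lattice line the sites are removed from one end, so the perimeter never increases and the path stays in $W$. Removing a whole slice lowers the perimeter by at least the $(d-1)$-dimensional perimeter of the slice. This is at least

$$2(d-1)a^{(d-2)/(d-1)}\ge 2(d-1)a/\ell_h=ha/K,$$

so $H$ does not increase from one slice to the next. Within a slice, $H$ rises by at most $h\ell_h^{d-1}=o(G)$. The path therefore has resistance at most $e^{H(A)+o(G)}$.

Let $\mathcal E(f)$ be the energy dissipated by a potential $f$ in the network $W$. The Cauchy–Schwarz inequality along each path gives

$$\sum_{A\in W}e^{-H(A)}\,[f(A)-f(\emptyset)]^2\le e^{o(G)}\mathcal E(f).$$

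So the spectral gap, and the lowest eigenvalue with absorption at $\emptyset$, are both at least $e^{-o(G)}$. By (7), $\min\pi\ge e^{-O(G)}$, and (c) follows. ∎

Let $B_r(x)$ be the cube of half-side $r$ centred at $x$, and put $N=\lceil\Pi\rceil+1$.

**Lemma 2.** *Start the processes in $B_{N-1}(x)$ and $B_{N+1}(x)$ from $\emptyset$ at time $-b$, in the same field $0\le g\le h$. At any given time in $[0,2b]$, they disagree at $x$ with probability at most $b\,e^{-\Gamma+o(G)}$.*

*Proof.* The two processes are ordered, so the probability of disagreement is the difference of their means at $x$. By Lemma 1, up to an error $b\,e^{-\Gamma+o(G)}$, this equals

$$\sum_{A,A'}\pi_+(A)\,\pi_-(A')\,\left[\mathbf 1(x\in A)-\mathbf 1(x\in A')\right],$$

where $\pi_\pm$ are the two restricted equilibria. By (7), pairs with $|\partial A|+|\partial A'|>\Pi$ contribute at most $e^{-\Gamma+o(G)}$.

For any other pair with $x\in A\cup A'$, the connected component of $x$ in $A\cup A'$ has perimeter at most $\Pi$. Its diameter is at most $\Pi/2$, so it lies in $B_{N-1}(x)$. Exchange $A$ and $A'$ on this component, as in disagreement percolation [16]. This involution preserves the total perimeter and the weight of the pair, and it changes the sign of the bracket. These pairs therefore cancel. ∎

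The main step is to show that the infinite system forgets its past after a change of temperature, with an error as small as the nucleation probability.

**Lemma 3.** *Let the field be $h_1\ge0$ on $[0,b]$ and $h_2\ge0$ on $[b,2b]$, with $h=\max(h_1,h_2)$. On $\mathbb Z^d$, start $A$ from $\emptyset$ at time $0$, and start $A'$ from $\emptyset$ at time $b$. Put $\epsilon_0=b^{d+2}e^{-\Gamma+o(G)}$. Then*

$$\Pr(0\in A_{2b}\setminus A'_{2b})\le\epsilon_0,\qquad \sup_{u\le 2b}\Pr(0\in A_u)\le\epsilon_0+o(1).\tag{8}$$

*Proof.* Raising $h_1$ enlarges $A$ and leaves $A'$ unchanged, so we may assume $h_1=h$.

For a time-independent field $0\le g\le h$, let $\xi^g_u(x)$ be the state of $x$ in the process in $B_N(x)$, started from $\emptyset$ at time $-b$. Each site thus uses its own box. Nevertheless, $\xi^g$ obeys the rule (2) at a ring of $x$, unless some neighbour $z$ has different states in the processes in $B_N(x)$ and $B_N(z)$. Call such a ring *faulty*.

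Both boxes lie between $B_{N-1}(z)$ and $B_{N+1}(z)$. By Lemma 2, the mean number of faulty rings in $B_{40db}(0)$ during $[0,2b]$ is at most $\epsilon_0$.

We use two fields. Write $\xi$ for $\xi^g$ with $g\equiv h$. Write $\zeta$ for $\xi^g$ with $g=h_2$ on $B_N(0)$ and $g=h$ elsewhere. Except with probability $\epsilon_0$, the following three properties hold:

- The backward cone of the origin stays in $B_{40db}(0)$.
- This cone contains no faulty ring for $\xi$ or $\zeta$.
- The process in $B_{3N}(0)$ with field $h$, started from $\emptyset$ at time $-b$, is empty at some time $u_0\in[b,2b]$.

The last property follows from Lemma 1(b) and (c).

Induction over the rings gives $A\subset\xi$ in the cone. Since $\Pr(\xi_u(0)=1)\le\epsilon_0+o(1)$ by Lemma 1, this proves the second bound in (8).

At time $u_0$, $\xi$ vanishes on $B_{2N}(0)$, because the boxes of these sites lie in $B_{3N}(0)$. Outside $B_{2N}(0)$, $\xi$ and $\zeta$ coincide by construction. Hence $A\subset\zeta$ in the cone at time $u_0$. Afterwards the field of $A$ is $h_2$, which nowhere exceeds the field of $\zeta$. The inclusion therefore persists until time $2b$.

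Finally, $\zeta(0)$ is read from a box process with field $h_2$ that is empty at time $u_0\ge b$. From then on this box process is contained in $A'$. Thus $0\in A_{2b}$ implies $0\in A'_{2b}$. ∎

*Proof of Theorem 1(i).* We may assume $C\ge1$. Choose $0<c<\min(\eta/4,\,C^{1-d})$, put $\delta=c/3d$, and take an integer $n$ with $nc>(d+1)C+\eta$. Set $h=0$ after $U$, and cover $[0,U]$ by the blocks $I_i=[ib,(i+1)b]$.

Let $\gamma_i$ be the largest of $c,2c,\dots,nc$ for which the *exceptional set*

$$\{u\in I_i:\ \Gamma(h(u))<\gamma_iG\}$$

has measure at most $2e^{-cG}$. The value $c$ qualifies, since the corresponding set lies in $\mathcal N$. If $\gamma_i<nc$, then $\Gamma(h(u))<(\gamma_i+c)G$ on a subset of $I_i\setminus\mathcal N$ of measure at least $e^{-cG}$.

Put $v_i=U-ib+b$. On $I_i\cap[0,U]$ we have $v_i\le2b(1+U-u)$. Therefore

$$\sum_i v_i^d\,e^{-\gamma_iG}\le(2b)^de^{2cG}X+(U+b)^{d+1}e^{-ncG}\le e^{(d\delta+2c-\eta+o(1))G}.\tag{9}$$

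By monotonicity, we may raise the field on $I_i$ to the constant value with barrier $\gamma_iG$, and to $+\infty$ on the exceptional set.

We claim that (8) still holds for two consecutive blocks. Let $q=(1+e^{2dK})^{-1}$. By (2), an infinite field has the same effect as keeping the constant field and multiplying the mark by $q$. The number of exceptional rings in $B_{40db}(0)$ is Poisson, with mean $O(b^de^{-cG})\le e^{-cG/2}$. It exceeds $2n$ with probability at most $e^{-ncG}$. Otherwise, the modified marks in this box have density at most $q^{-2n}=e^{o(G)}$ with respect to the original ones. This preserves the first bound in (8). The second is preserved because, with probability tending to one, the box contains no exceptional ring at all.

Now let $A^{(i)}$ start from $\emptyset$ at time $ib$, and set $A^{(-1)}=A^{(0)}$. Take $u\le U$ in $I_k$. If $0\in A^{(0)}_u$, then either $0\in A^{(k-1)}_u$, or $0\in A^{(i-1)}_u\setminus A^{(i)}_u$ for some $1\le i\le k-1$.

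The first event has probability $o(1)$ by (8), since $(d+2)\delta<c$. The second requires $A^{(i-1)}$ and $A^{(i)}$ to differ at time $(i+1)b$ at some site of the backward cone. Except with negligible probability, the cone has $O(v_i^d)$ sites. Using (8), $v_i\le v_{i-1}$ and (9), we obtain

$$p_c(u)\le o(1)+b^{d+2}e^{o(G)}\sum_iv_i^d\,e^{-\gamma_iG}\le o(1)+e^{((2d+2)\delta+2c-\eta+o(1))G}.$$

Since $(2d+2)\delta\le c$, the right side tends to zero, uniformly in $u$. ∎

***Nucleation and growth of the crystal.*** For part (ii) we follow the space-time strategy of Refs. [9–11]. We create a supercritical cube far from the origin and let it spread.

**Lemma 4.** *Let $S\subset S'$ be cubes of sides $r$ and $r+1$, with $\ell_h<r=O(\ell)$. Run the process in the box $S'$, with field $h$, from $A=S$. Stop it when $A=S'$ (success) or when $|A|\le\ell_h^d$ (failure). The mean duration is at most $e^{o(G)}$, and failure has probability at most $e^{F(r)-\Gamma+o(G)}$.*

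*Proof.* Put the common corner of the cubes at the origin, with both cubes in the positive orthant. Add the sites of $S'\setminus S$ in lexicographic order. Each intermediate set meets each lattice line in an interval, so its perimeter is at most $|\partial S'|$. Along this path $H\le F(r)+O(K\ell^{d-2})$. The effective resistance from $S$ to the stopping set is thus $\mathcal R\le e^{F(r)+o(G)}$.

Let $\mathcal G(A_1,A_2)$ be the mean time spent at $A_2$ before stopping, starting from $A_1$. We have $\mathcal G(S,S)=e^{-H(S)}\mathcal R$ [15] and $\mathcal G(A,S)\le\mathcal G(S,S)$. Reversibility then gives

$$\mathcal G(S,A)\le e^{-H(A)}\,\mathcal R .$$

Since $F$ decreases beyond $\ell_h$, every state visited before stopping has $H\ge F(r+1)=F(r)-o(G)$. Summing with (6) bounds the mean duration.

Failure occurs only from states with $|A|=\lfloor\ell_h^d\rfloor+1$, and at rate at most $|S'|$. These states have $H\ge\Gamma-h$. A second use of (6) gives the failure bound. ∎

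*Proof of Theorem 1(ii).* We may assume $y'\le y$. Take $R=\lceil D\ell\rceil$, with the constant $D$ so large that $F(R)\le-(\tau'+1)G$ at the field $y'h_0$.

*Nucleation.* Let $h=yh_0$ and $\tilde h=h/(1+2\varepsilon)$, with $\varepsilon>0$ small. A cube $S$ of side $\lceil(1+\varepsilon)\ell_h\rceil$ is supercritical for $h$ and subcritical for $\tilde h$. In both fields, its free energy lies below the barrier by a fixed positive fraction of $G$.

Take $\delta$ smaller than these fractions and than $\tau$ and $\tau'$. By Lemma 1, the process in the box $S$ with field $\tilde h$, started full, is empty at time $b$ with probability tending to one. By reversibility, the same process started empty is full at time $b$ with probability at least $e^{-\Gamma(\tilde h)}$. By monotonicity, this lower bound also holds in the field $h$.

Now apply Lemma 4 successively $O(\ell)$ times in the field $h$. With probability tending to one, the full cube grows to side $R$ within a further time $b$. So a *trial*, which starts from $\emptyset$ in a cube of side $R$ and lasts $2b$, fills that cube at some moment with probability at least $\frac12e^{-\Gamma(\tilde h)}$.

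Put $\rho=e^{(\tau'-\delta)G}$. Within distance $\rho$ of the origin, the first interval contains

$$e^{(\tau+d\tau'-(d+1)\delta-o(1))G}$$

trials in disjoint space-time regions. They are independent, and the true process dominates each of them. Choose $\varepsilon$, and then $\delta$, so small that

$$\tau+d\tau'-(d+1)\delta>(1+2\varepsilon)^{d-1}y^{1-d}.$$

Then some trial succeeds with probability tending to one.

*Growth.* From the first success on, lower the field to $y'h_0$. A cube of side $R+1$ can be chosen to contain both a given cube of side $R$ and any prescribed unit translate of it. Lemma 4 therefore lets us move a full cube by one lattice step.

After $O(\rho)$ steps we reach a fixed cube $S_0$ of side $R$ at the origin. The total failure probability is at most $\rho\,e^{-(\tau'+1)G}\to0$. The mean total time is at most $\rho\,e^{o(G)}\ll e^{\tau'G}$. Hence $S_0$ is full at some stopping time before $U$, with probability tending to one.

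At any later time, by monotonicity, the law of $A\cap S_0$ dominates the equilibrium law of the box $S_0$. As a function of the volume, $F$ is concave and vanishes at zero. So for any fixed $0<\kappa<1$, the condition $|A|\le(1-\kappa)R^d$ implies $H(A)\ge(1-\kappa)F(R)$. By (6), this event has equilibrium probability at most $e^{\kappa F(R)+o(G)}\to0$. Translation invariance now gives $p_c(U)\to1$. ∎

***Time-temperature-transformation (T-T-T) curves and critical rates.*** For a linear ramp between $T_m$ and $0$ at rate $Q=|dT/dt|$, we put

$$\Lambda=\frac{Q}{\nu_mT_m}=e^{-LG},\qquad L>0 .$$

This is the dimensionless analogue of the ratio introduced in Ref. [1]. The ramp lasts $e^{LG}/\nu_m$. Define

$$L_c=\min_{y>0}\Big[m(y)+\frac{y^{1-d}}{d+1}\Big],\qquad \psi(L)=\min_{m(y)\le L}\big[m(y)+y^{1-d}\big].\tag{10}$$

The function $\psi$ is continuous and nonincreasing, and it diverges as $L\to0$. Let $L_h$ be the unique solution of $\psi(L_h)=(d+1)L_h$. Write $\Lambda_c=e^{-L_cG}$ and $\Lambda_h=e^{-L_hG}$.

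**Theorem 2.** *(a) T-T-T curve. A sample held at fixed $y$ for a time $e^{LG}/\nu_m$ stays amorphous if $L<m(y)+y^{1-d}/(d+1)$. It crystallizes if the reverse strict inequality holds.*

*(b) Cooling. A melt cooled linearly stays amorphous if $L<L_c$, and crystallizes if $L>L_c$.*

*(c) Heating and speed limit. If $L<L_h$, the sample stays amorphous under every temperature program of duration at most $e^{LG}/\nu_m$. If $L>L_h$, linear heating of an instantaneously quenched melt crystallizes it.*

*(d) Preparation. Let a glass be made by linear cooling with exponent $L_p<L_c$, and then heated linearly with exponent $L$. It stays amorphous if $L<L^*$ and crystallizes if $L>L^*$, where*

$$L^*=\begin{cases}L_h,&L_p\le L_h,\\[2pt] [\psi(L_p)-L_p]/d,&L_h\le L_p<L_c .\end{cases}\tag{11}$$

*(e) Universal bounds. For every mobility law,*

$$\frac{d+1}{2d+1}\le\frac{\ln\Lambda_h}{\ln\Lambda_c}\le1,\tag{12}$$

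*and neither constant can be improved.*

*Proof.* (a) Here $U=e^{(L-m(y))G}$ and $X\le(1+U)^{d+1}e^{-\Gamma}$. Below the threshold, use Theorem 1(i) with $\mathcal N=\emptyset$. Above it, use Theorem 1(ii) with $\tau=\tau'$ slightly below $L-m(y)$.

For ramps, note that $T/T_m=(1+yh_0/\sigma)^{-1}$. By (4), every fixed interval of $y$ occupies a fraction $e^{-o(G)}$ of the duration. The intrinsic time spent in $[y,y+\varepsilon]$ is therefore $e^{(L-m(y)+o(1))G}$. The total intrinsic time spent above $y$ is at most $e^{(L-m(y))G}$.

(b) Let $\mathcal N$ be the set of times at which $m>L+1$. Then

$$X\le\max_{m(y)\le L+1}\big(1+e^{(L-m(y))G}\big)^{d+1}e^{-Gy^{1-d}},$$

which is exponentially small if $L<L_c$. If $L>L_c$, apply Theorem 1(ii) with $y=y'$ at the minimizer in (10), and with $\tau=\tau'$ slightly below $L-m(y)$.

(c) Let $L+\eta<L_h$, and let $\mathcal N$ be the set of times at which $m>L+\eta$. Whatever the program, $\mathcal N$ has intrinsic measure at most $e^{-\eta G}$. Outside $\mathcal N$ we have $m(y)+y^{1-d}\ge\psi(L_h)=(d+1)L_h$. Since $du=\nu_me^{-Gm}dt$,

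$$X\le(1+e^{LG})^d\,e^{LG}\,e^{-(d+1)L_hG},$$

which is exponentially small. The second assertion is the case $L_p=-\infty$ of the argument for (d).

(d) Put $M=\max(L,L_p)$. The quantity $M+dL-\psi(M)$ increases strictly with $L$ and vanishes at the value (11).

Suppose that it is negative, and let $\mathcal N$ be the set of times at which $m>M+\eta$. On the cooling leg, the intrinsic time remaining at $y$ is at most $e^{(L_p-m(y))G}+e^{LG}$. On the heating leg, it is at most $e^{LG}$. Hence

$$\frac{\ln X}{G}\le\max\big\{(d+1)(L_p-L_c),\ M+dL-\psi(M+\eta)\big\}+o(1).$$

The maximum is negative for small $\eta$, and Theorem 1(i) applies.

Suppose instead that it is positive. Choose $y$ with $m(y)<M$ and $M-m(y)+dL>y^{1-d}$. The field exceeds $yh_0$ on a single interval, of intrinsic length $e^{(M-m(y)+o(1))G}$. It then stays above $y'h_0$ for a time $e^{(L-m(y')+o(1))G}$. For small $y'$, Theorem 1(ii) shows that $p_c\to1$ when the heating reaches $y'$.

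(e) At the minimizer defining $L_c$, we have $m\le L_c$ and $m+y^{1-d}\le(d+1)L_c$. Thus $\psi(L_c)\le(d+1)L_c$, and $L_h\le L_c$.

At the minimizer defining $\psi(L_h)$, we have $m\le L_h$ and $m+y^{1-d}=(d+1)L_h$. Thus

$$L_c\le\frac{d\,m+(m+y^{1-d})}{d+1}\le\frac{2d+1}{d+1}\,L_h .$$

To approach the upper bound in (12), let $m$ stay near $0$ up to $y=1$ and then rise steeply. Both exponents tend to $1/(d+1)$. To approach the lower bound, let $m$ rise quickly to $1/d$, stay near that value up to $y=1$, and then rise steeply. Then $L_h\to1/d$ and $L_c\to1/d+1/(d+1)$. ∎

For the Arrhenius law, $\psi(L)=L+L^{1-d}$ when $L\le(d-1)^{1/d}$. This gives

$$L_c=\frac{d}{d-1}\Big(\frac{d-1}{d+1}\Big)^{1/d},\qquad L_h=d^{-1/d},\qquad \frac{\ln\Lambda_h}{\ln\Lambda_c}=\left[\frac{(d+1)(d-1)^{d-1}}{d^{\,d+1}}\right]^{1/d}.\tag{13}$$

The ratio contains no material parameter. It equals $\sqrt{3/8}\simeq0.612$ in two dimensions and $(16/81)^{1/3}\simeq0.582$ in three. For $d=3$, the second branch of (11) is simply $L^*=1/(3L_p^2)$.

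We can now compare with the steady-state treatment [4–6], which amounts to evaluating (5) with $\mathcal N=\emptyset$. On cooling it gives $L_c$, so the T-T-T nose fixes the critical cooling rate correctly at this order. On heating it gives

$$L_h^{\rm st}=\frac1{d+1}\min_{y>0}\big[m(y)+y^{1-d}\big],$$

without the constraint $m(y)\le L$ that appears in (10).

For the Arrhenius law, $L_h^{\rm st}/L_c=(d+1)^{-(d-1)/d}$. In three dimensions this is $4^{-2/3}\simeq0.397$, below the universal bound $4/7\simeq0.571$. In the whole range $L_h^{\rm st}<L<L_h$, the KJMA integral is exponentially large and yet the sample stays amorphous. The integral is dominated by temperatures at which a typical site is never updated during the scan. Those temperatures produce no nuclei, and the relevant ones are born where $m(y)=L$, just as the glass becomes mobile.

In conclusion, the ratio of scan rate to attempt frequency proposed in Ref. [1] has sharp, explicit thresholds in a finite-dimensional model that melts and whose stable low-temperature phase is the crystal. The heating and cooling thresholds are linked by (12) and (13). No temperature program crystallizes the melt faster, on the exponential scale, than linear heating at the critical rate. These results concern leading exponents in the limit (4), for homogeneous nucleation and a mobility that depends only on the current temperature. Prefactors, finite barriers and ageing of the mobility are not determined here.

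---

[1] M. Micoulaut, *Nucleation model for the description of glass formation*, arXiv:cond-mat/9809223 (1998).

[2] G. G. Naumis, arXiv:1203.1874; J. Q. Toledo-Marín, I. Pérez Castillo and G. G. Naumis, arXiv:1510.03412; J. Q. Toledo-Marín and G. G. Naumis, arXiv:1612.04836.

[3] A. Cavagna, I. Giardina and T. S. Grigera, arXiv:cond-mat/0210381; M. R. Hasyim and K. K. Mandadapu, arXiv:2007.14968.

[4] A. N. Kolmogorov, Izv. Akad. Nauk SSSR Ser. Mat. **1**, 355 (1937); W. A. Johnson and R. F. Mehl, Trans. AIME **135**, 416 (1939); M. Avrami, J. Chem. Phys. **7**, 1103 (1939); D. R. Uhlmann, J. Non-Cryst. Solids **7**, 337 (1972).

[5] J. Schroers, A. Masuhr, W. L. Johnson and R. Busch, Phys. Rev. B **60**, 11855 (1999).

[6] M. Wang, K. Zhang, Z. Li, Y. Liu, J. Schroers, M. D. Shattuck and C. S. O'Hern, Phys. Rev. E **91**, 032309 (2015).

[7] K. F. Kelton and A. L. Greer, J. Non-Cryst. Solids **79**, 295 (1986).

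[8] V. A. Shneidman and D. R. Uhlmann, *The fast cooling/heating rate effects in devitrification of glasses*, I and II, J. Chem. Phys. **108**, 1094 and **109**, 186 (1998).

[9] R. H. Schonmann, Commun. Math. Phys. **161**, 1 (1994); P. Dehghanpour and R. H. Schonmann, Commun. Math. Phys. **188**, 89 (1997).

[10] R. H. Schonmann and S. B. Shlosman, Commun. Math. Phys. **194**, 389 (1998).

[11] R. Cerf and F. Manzo, Ann. Probab. **41**, 3697 (2013).

[12] F. Spaepen, Acta Metall. **23**, 729 (1975).

[13] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).

[14] L. H. Loomis and H. Whitney, Bull. Amer. Math. Soc. **55**, 961 (1949).

[15] D. A. Levin, Y. Peres and E. L. Wilmer, *Markov Chains and Mixing Times* (AMS, 2009), Chaps. 9, 12 and 13.

[16] J. van den Berg, Commun. Math. Phys. **152**, 161 (1993).
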